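\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\title{\Large\bf An elementary proof of sharp thresholds for\\ the $(d,k,t)$-model and for homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatami and Molloy proved that the $(d,k,t)$-model has a sharp threshold of satisfiability for $1\le t<d^{k-1}$, and they determined the connected graphs and hypergraphs $H$ for which the $H$-homomorphism problem has one. We give a short, self-contained proof of both theorems. Friedgut's theorem is replaced by orthogonality and a single fourth moment calculation.
\end{abstract}

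\section{Introduction}

For many random constraint satisfaction problems, the probability of being satisfiable falls from nearly 1 to nearly 0 while the number of constraints grows by a factor of only $1+o(1)$. Friedgut \cite{ef} established such a {\em sharp threshold} for $k$-SAT, and Achlioptas and Friedgut \cite{af} did so for graph colouring with three or more colours. Hatami and Molloy \cite{hm} extended these results to two large families: the $(d,k,t)$-models (Theorem \ref{tdkt}) and the homomorphism problems with a connected target (Theorem \ref{thomo}). The purpose of this paper is to prove these two theorems from scratch. We do not revisit the further results of \cite{hm} on the causes of coarse thresholds.

The proofs in \cite{hm} have two parts. The first, where most of the difficulty lies, says that if the threshold is not sharp then planting some small unicyclic instance noticeably raises the probability of unsatisfiability. This requires an adaptation of Friedgut's structure theorem \cite{ef}, and is quoted there without proof. The second part shows that such an instance does no more harm than a tree. General substitutes for Friedgut's theorem were given by Bourgain (in the appendix to \cite{ef}), by Hatami \cite{hh}, and by Keevash, Lifshitz, Long and Minzer \cite{kllm}. All of them rest on hypercontractivity.

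Recently, Carenini \cite{gc} and then OpenAI \cite{oa} (see also \cite{dg}) found proofs for $k$-SAT that avoid these theorems, and Zakharov \cite{pz} extended the method to not-all-equal SAT and hypergraph 2-colouring. Those proofs give much more, namely a polynomial bound on the window and the convergence of the threshold. But they concern particular Boolean problems with $k\ge3$, and we know of no version that covers larger domains or graph colouring.

Here we replace the first part of the Hatami--Molloy argument by a one-page proof (Theorem \ref{tcycle}). The variance of the indicator of unsatisfiability is a sum of weights, one for each instance. If the threshold is not sharp, then large instances and forests carry little weight. So most of the weight is on small instances that are not forests, and a standard identity bounds all of that weight at once by the effect of planting a bare cycle. No approximation of unsatisfiability by a local property is ever constructed.

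Several ingredients are borrowed. Discarding the large instances, grouping the rest by isomorphism type, and using fourth moments all go back to Friedgut \cite{ef}. The identity just mentioned is the one behind the generalized influences of \cite{kllm}. For the second part we follow Hatami and Molloy: the three trees in Sections \ref{sh} and \ref{sdkt} are theirs, as is the idea behind Lemma \ref{lsim}. We treat their three cases with that one lemma, and Lemma \ref{lforest} takes the place of their sprinkling and amplification steps.

\subsection{The random models}

Fix $d,k\ge2$. There are $n$ variables, each with domain $\{1,\ldots,d\}$. A {\em constraint} consists of $k$ distinct variables and a set of forbidden assignments to them, called its {\em restrictions}. Fix a family $\calc$ of constraints on $k$ canonical variables which is closed under permuting those variables, and set $\lambda=|\calc|$. Placing the members of $\calc$ on every $k$-set of variables gives $\lambda\binom nk$ possible constraints. An {\em instance} is any set of these, and a {\em copy} of an instance is its image under a permutation of the $n$ variables. A {\em solution} is an assignment that avoids all restrictions, and an instance is {\em satisfiable} if it has one.

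The random instance $G=G_{n,p}(\calc)$ contains each possible constraint independently with probability $p$. We write a.s.\ for ``with probability tending to 1 as $n\to\infty$''. A model has a {\em sharp threshold} $p^*=p^*(n)>0$ if, for each fixed $0<\eps<1$, it is a.s.\ satisfiable at $(1-\eps)p^*$ and a.s.\ unsatisfiable at $(1+\eps)p^*$.

The {\em incidence graph} of an instance joins each constraint to its $k$ variables. An instance is {\em connected}, a {\em tree}, a {\em forest}, or {\em unicyclic} (connected with exactly one cycle) if its incidence graph is. Distances between variables are measured in constraints. A {\em cycle} is an instance $e_1,\ldots,e_\ell$, $\ell\ge2$, with distinct variables $v_1,\ldots,v_\ell$ such that $e_i$ is on $v_i$, $v_{i+1}$ (indices mod $\ell$) and $k-2$ further variables that occur nowhere else.

If $S$ has $|S|$ constraints on $v(S)$ variables, set
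\[
\kappa(S)=v(S)-(k-1)|S|.
\]
This is the number of vertices minus the number of edges of the incidence graph. So $\kappa$ is additive over components, and a component contributes 1 if it is a tree, 0 if it is unicyclic, and a negative amount otherwise. A fixed instance $S$ has $\Theta(n^{v(S)})$ copies, and $\Theta(n^{v(S)-k})$ of them contain a given $e\in S$. Hence, for $p=\Theta(n^{1-k})$,
\begin{equation}\label{ecount}
\begin{aligned}
p^{|S|}\cdot\#\{\text{copies of $S$}\}&=\Theta(n^{\kappa(S)}),\\
p^{|S|-1}\cdot\#\{\text{copies of $S$ containing $e$}\}&=\Theta(n^{\kappa(S)-1}).
\end{aligned}
\end{equation}

\subsection{The two families}

In the {\em $(d,k,t)$-model}, each $k$-set of variables independently receives one constraint with probability $p$, and that constraint is uniform among those with exactly $t$ restrictions.

\begin{theorem}[Hatami and Molloy]\label{tdkt}
Let $d,k\ge2$ and $1\le t<d^{k-1}$. Then satisfiability in the $(d,k,t)$-model has a sharp threshold.
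\end{theorem}

Now let $H$ be an undirected $k$-uniform hypergraph on $\{1,\ldots,d\}$. Its edges are multisets of size $k$, and a {\em loop} is an edge of the form $(\delta,\ldots,\delta)$. The {\em $H$-homomorphism problem} is $G_{n,p}(\calc)$, where the only member of $\calc$ permits exactly the edges of $H$. Thus $G$ is the usual random $k$-uniform hypergraph, and its solutions are its homomorphisms to $H$.

\begin{theorem}[Hatami and Molloy]\label{thomo}
Let $H$ be connected and loopless, with at least one edge. For $k\ge3$, the $H$-homomorphism problem has a sharp threshold. For $k=2$, it has one if and only if $H$ contains a triangle.
\end{theorem}

\subsection{Tools}

Let $f(G)$ be 1 if $G$ is unsatisfiable and 0 otherwise, and let $\phi(p)=\E f$, which is a nondecreasing polynomial in $p$. Call $\calc$ {\em nondegenerate} if every forest is satisfiable and each tuple $(\delta,\ldots,\delta)$ is forbidden by some member of $\calc$.

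\begin{lemma}\label{lrange}
Let $\calc$ be nondegenerate. If $pn^{k-1}\to0$ then $\phi(p)\to0$, and if $pn^{k-1}\to\infty$ then $\phi(p)\to1$.
\end{lemma}

\begin{proof}
The expected number of cycles in the incidence graph of $G$ is at most $\sum_{\ell\ge2}(\lambda pn^{k-1})^\ell$, so in the first case $G$ is a.s.\ a forest. Every assignment is constant on some $\lceil n/d\rceil$ variables, and so violates a possible constraint on each $k$-set of those variables. Thus $1-\phi(p)\le d^n(1-p)^{\binom{\lceil n/d\rceil}{k}}$, which tends to 0 in the second case.
\end{proof}

Next we recall the usual orthogonal expansion. Let $x_e$ be the indicator of $e\in G$, let $q=p(1-p)$, and for an instance $S$ let $y_S=\prod_{e\in S}(x_e-p)$. By independence, the $y_S$ form an orthogonal basis for the functions of $G$, and $\E y_S^2=q^{|S|}$. Write $f=\sum_S a_Sy_S$, and call $w(S)=a_S^2q^{|S|}$ the {\em weight} of $S$. Then
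\begin{equation}\label{evar}
\sum_{S\ne\emptyset}w(S)={\bf Var}(f)=\phi(p)(1-\phi(p)).
\end{equation}
By symmetry, all copies of $S$ have the same coefficient. So for fixed $S$ and $p=\Theta(n^{1-k})$, (\ref{ecount}) shows that
\begin{equation}\label{eorbit}
\text{the copies of $S$ have total weight }\Theta(n^{\kappa(S)})\,a_S^2.
\end{equation}

For a function $g$, let $D_eg(G)=g(G\cup e)-g(G\setminus e)$, and let $D_R$ be the composition of the operators $D_e$, $e\in R$. Since $D_e$ is differentiation with respect to $x_e$,
\begin{equation}\label{eder}
D_Rf=\sum_{S\supseteq R}a_Sy_{S\setminus R},
\qquad\text{and so}\qquad
\sum_{S\supseteq R}w(S)=q^{|R|}\,\E(D_Rf)^2.
\end{equation}
As $f$ is monotone, $D_ef$ takes only the values 0 and 1. Taking expectations at $p+\eta$ gives $\phi(p+\eta)=\sum_Sa_S\eta^{|S|}$, which yields the Margulis--Russo formula
\begin{equation}\label{erusso}
\phi'(p)=\sum_ea_{\{e\}}=\sum_e\E D_ef.
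\end{equation}

We say that a fixed instance $R$ is {\em harmless} if, whenever $p=\Theta(n^{1-k})$,
\[
\pr(G\text{ is satisfiable and }G\cup R\text{ is not})=o(1).
\]
By symmetry, this probability is unchanged if $R$ is replaced by a random copy of $R$.

\begin{lemma}\label{lforest}
Every forest $F$ is harmless.
\end{lemma}

\begin{proof}
The probability in question is
\[
\E f(G\cup F)-\E f(G)=\sum_{\emptyset\ne S\subseteq F}a_S(1-p)^{|S|}.
\]
Each such $S$ has $\kappa(S)\ge1$, so $a_S=O(n^{-1/2})$ by (\ref{evar}) and (\ref{eorbit}).
\end{proof}

\section{Cycles}\label{sc}

The following theorem is our replacement for Friedgut's.

\begin{theorem}\label{tcycle}
If $\calc$ is nondegenerate and every cycle is harmless, then $G_{n,p}(\calc)$ has a sharp threshold $p^*=\Theta(n^{1-k})$.
\end{theorem}

\begin{proof}
By Lemma \ref{lrange}, for large $n$ there is a $p^*=\Theta(n^{1-k})$ with $\phi(p^*)=\frac12$. Suppose that it is not a sharp threshold. Then there are $0<\eps<1$ and $\alpha>0$ such that, for infinitely many $n$, we have $\phi(1-\phi)\ge\alpha$ throughout one of the intervals $[(1-\eps)p^*,p^*]$ and $[p^*,(1+\eps)p^*]$. We consider only these $n$. The mean value theorem gives a point $p$ of that interval with $\phi'(p)\le1/(2\eps p^*)$, so that
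\begin{equation}\label{eslow}
p\,\phi'(p)\le1/\eps.
\end{equation}
At this $p$, the nonempty instances have total weight at least $\alpha$, by (\ref{evar}). We will show that they have total weight at most $\alpha/2+o(1)$. Set $K=2/(\eps\alpha)$.

{\em Case 1: instances with more than $K$ constraints.} By (\ref{eder}), (\ref{erusso}) and (\ref{eslow}),
\[
\sum_S|S|\,w(S)=\sum_eq\,\E(D_ef)^2=q\,\phi'(p)\le1/\eps.
\]
So these instances have total weight at most $1/(\eps K)=\alpha/2$.

{\em Case 2: non-forests with at most $K$ constraints.} In such an instance, take the set $R$ of constraints along a cycle of the incidence graph. Then $v(R)\le(k-1)|R|$, with equality only if $R$ is a cycle. Up to copies there are finitely many possibilities for $R$, so fix one. By (\ref{ecount}) and (\ref{eder}), the instances containing a copy of $R$ have total weight
\[
O(n^{\kappa(R)})\,\E(D_Rf)^2.
\]
Since $|D_Rf|\le2^{|R|}$, this is $o(1)$ if $\kappa(R)<0$. Otherwise $\kappa(R)=0$ and $R$ is a cycle. By monotonicity, $D_Rf=0$ unless $G\setminus R$ is satisfiable and $G\cup R$ is not. That event has probability $o(1)$, because $R$ is harmless and a.s.\ $G\setminus R=G$. So the weight is again $o(1)$.

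{\em Case 3: nonempty forests with at most $K$ constraints.} It suffices to consider the copies of one such forest $F$. Let $j=\kappa(F)$ be its number of components, and fix $e\in F$. Since $e$ has at least $\binom nk$ copies, (\ref{erusso}) and (\ref{eslow}) give $\E D_ef=O(1/n)$. Let $\calf$ be the set of copies of $F$ containing $e$, and let $Y=\sum_{S\in\calf}y_{S\setminus e}$. By (\ref{eder}) and (\ref{ecount}),
\[
\E(Y\,D_ef)=a_F\,|\calf|\,q^{|F|-1}=\Theta(n^{j-1})\,a_F.
\]

We claim that $\E Y^4=O(n^{2j-2})$. Expand $\E Y^4$ as a sum over $S_1,\ldots,S_4\in\calf$, and let $U=S_1\cup\cdots\cup S_4$. A term vanishes unless each constraint of $U\setminus e$ lies in at least two of the $S_i$, so assume that it does. The term is then at most $p^{|U|-1}$, since the second, third and fourth central moments of an indicator with mean $p$ are at most $p$ in absolute value. Between them, the $S_i$ have $4(j-1)$ components that avoid $e$, and each component of $U$ that avoids $e$ contains at least two of these. So $U$ has at most $2j-1$ components, and $\kappa(U)\le2j-1$. Up to copies there are $O(1)$ possibilities for $U$, and each $U$ arises from $O(1)$ terms. The claim now follows from the second line of (\ref{ecount}).

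As $D_ef\in\{0,1\}$, H\"older's inequality gives
\[
|\E(Y\,D_ef)|\le(\E Y^4)^{1/4}(\E D_ef)^{3/4}=O(n^{(j-1)/2-3/4}).
\]
Hence $a_F=O(n^{-j/2-1/4})$, and by (\ref{eorbit}) the copies of $F$ have total weight $O(n^{-1/2})$.

The three cases add up to at most $\alpha/2+o(1)$, a contradiction.
\end{proof}

To show that a cycle $R$ is harmless, we compare its neighbourhood with a tree. For $r\ge1$, an {\em $r$-extension} of $R$ is a unicyclic instance $N\supseteq R$ in which every constraint has a variable at distance less than $r$ from $R$. Its {\em boundary} $\partial N$ is the set of its variables at distance exactly $r$ from $R$. For example, a 1-extension consists of $R$ and some {\em pendant} constraints, each having one variable in $R$ and $k-1$ boundary variables of its own.

A tree $T$ {\em simulates} $N$ if there are injections $\pi_1,\ldots,\pi_s$ from $\partial N$ to the variables of $T$, with disjoint images, such that for every solution $\sigma$ of $T$, at least one of the assignments $\sigma\circ\pi_i$ extends to a solution of $N$. (When $\partial N$ is empty, we allow $T$ to be a lone variable.)

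\begin{lemma}\label{lsim}
Let $R$ be a cycle and $r\ge1$. If every $r$-extension of $R$ is simulated by a tree, then $R$ is harmless.
\end{lemma}

\begin{proof}
Let $p=\Theta(n^{1-k})$. In $G\cup R$, let $I$ be the set of variables at distance less than $r$ from $R$, and let $N$ be the set of constraints that meet $I$. Counting paths out of $R$ gives
\[
\E|N\setminus R|\le v(R)\sum_{i=1}^r(k\lambda pn^{k-1})^i=O(1),
\]
so $\pr(|N|>L)=O(1/L)$. For a fixed $M\supseteq R$ with $\kappa(M)<0$, the expected number of copies of $M$ in $G\cup R$ that contain $R$ is $O(n^{\kappa(M)-\kappa(R)})=o(1)$. So for each fixed $L$, outside an event of probability $O(1/L)+o(1)$, $N$ is an $r$-extension of $R$ with at most $L$ constraints. Up to relabelling the variables outside $R$, there are finitely many of these. Since $L$ is arbitrary, it suffices to prove the required $o(1)$ bound conditionally on $N$ being one particular $r$-extension.

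This conditioning determines $I$, and it involves only the possible constraints that meet $I$. So the set $G'$ of constraints of $G$ that avoid $I$ is distributed as $G_{n-|I|,p}(\calc)$, and $G\cup R=G'\cup N$. Call an injection $\pi$ from $\partial N$ to the variables outside $I$ {\em bad} if $G'$ is satisfiable but has no solution $\sigma$ for which $\sigma\circ\pi$ extends to a solution of $N$. Let $\rho=\rho(G')$ be the proportion of injections that are bad. If $G$ is satisfiable and $G\cup R$ is not, then the inclusion map is bad. By symmetry, the latter event has probability $\E\rho$.

Let $T$ simulate $N$, and place $T$ on the variables outside $I$ by a uniformly random injection $\iota$. If all the maps $\iota\circ\pi_i$ are bad, then $G'$ is satisfiable and $G'\cup\iota(T)$ is not. These maps are distributed as $s$ independent uniform injections conditioned on having disjoint images, and that condition holds a.s. So by Jensen's inequality and Lemma \ref{lforest},
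\[
(\E\rho)^s\le\E(\rho^s)\le\pr(G'\text{ is satisfiable and }G'\cup\iota(T)\text{ is not})+o(1)=o(1).\qedhere
\]
\end{proof}

\section{Homomorphisms}\label{sh}

\begin{proof}[Proof of Theorem \ref{thomo}]
Every forest is homomorphic to a single edge, and $H$ has an edge and no loop. So $\calc$ is nondegenerate. By Theorem \ref{tcycle} and Lemma \ref{lsim}, the threshold is sharp if, for some $r$, every $r$-extension $N$ of every cycle $R$ is simulated by a tree. In both of the following cases, $s=1$ and $\pi_1$ is the inclusion map.

{\em Case 1: $k\ge3$.} Take $r=1$. Colour $v_1,\ldots,v_\ell$ from $\{1,2,3\}$ so that cyclically consecutive vertices differ. Then colour the other vertices of $R$ so that each edge of $R$ receives all of the colours $1,\ldots,k$. Identify the vertices of $R$ that have the same colour, merging the edges of $R$ into one. This turns $N$ into a tree $T$, namely one edge with pendant edges attached. The quotient map is a homomorphism from $N$ to $T$ that fixes $\partial N$. Composing it with any homomorphism from $T$ to $H$ shows that $T$ simulates $N$.

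{\em Case 2: $k=2$ and $H$ contains a triangle.} Choose $r$ such that any two vertices of $H$, equal or not, are joined by a walk of length exactly $r-1$. Every large $r$ will do, since a walk can detour around the triangle to correct its parity, and can be lengthened by going back and forth along an edge. Let $T$ be the star with a new centre $z$ and leaves $\partial N$, and let $\sigma$ be a homomorphism from $T$ to $H$. Take a homomorphism $h$ from $R$ to the triangle. For each vertex $v$ of $R$, choose a walk $h(v)=u_0,u_1,\ldots,u_{r-1}=\sigma(z)$ in $H$. In the tree of $N$ hanging from $v$, map all vertices of depth $i$ to $u_i$, for $0\le i<r$. Since $\sigma$ maps $\partial N$ to neighbours of $\sigma(z)$, this extends $\sigma|_{\partial N}$ to a homomorphism from $N$ to $H$. So $T$ simulates $N$.

Finally, suppose that $k=2$, that $H$ is triangle-free, and that $p^*$ is a sharp threshold. Then at $p^*/2$ the random graph is a.s.\ triangle-free. For fixed $c>0$, the probability that $G_{n,c/n}$ contains a triangle tends to $1-\exp(-c^3/6)>0$ \cite{er}, so we must have $np^*\to0$. By Lemma \ref{lrange}, $G$ is then a.s.\ satisfiable at $3p^*/2$, a contradiction.
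\end{proof}

\section{The $(d,k,t)$-model}\label{sdkt}

\begin{proof}[Proof of Theorem \ref{tdkt}]
Let $\calc$ consist of all constraints with exactly $t$ restrictions. Since $t<d^{k-1}$, any value of one variable of a constraint extends to a solution of that constraint, and so forests are satisfiable. Since also $t\ge1$, $\calc$ is nondegenerate.

Every cycle $R$ has a solution $\tau$. Indeed, say that $e_i$ {\em blocks} a pair of values for $(v_i,v_{i+1})$ if it forbids all $d^{k-2}$ extensions of that pair. It blocks at most $t/d^{k-2}<d$ pairs, so we can give $v_i$ a value that is the first entry of none of them. Once this is done for every $i$, each $e_i$ can be satisfied using its remaining $k-2$ variables.

Now let $N$ be a 1-extension of $R$, with pendant constraints $g_1,\ldots,g_m$. After substituting $\tau$, the constraint $g_i$ forbids at most $t$ assignments to its $k-1$ boundary variables. Let $B_i$ be a set of exactly $t$ such assignments that includes all the forbidden ones. Take a new variable $z$ and $d$ disjoint copies $\pi_1(\partial N),\ldots,\pi_d(\partial N)$ of the boundary. For each $i$ and each value $\delta$, put a constraint with restrictions $\{\delta\}\times B_i$ on $z$ and the $\delta$th copy of the boundary variables of $g_i$. These constraints have $t$ restrictions each and meet only in $z$, so they form a tree $T$. If $\sigma$ is a solution of $T$ and $\delta=\sigma(z)$, then $\sigma\circ\pi_\delta$ avoids every $B_i$, and together with $\tau$ it solves $N$. So $T$ simulates $N$. By Lemma \ref{lsim} and Theorem \ref{tcycle}, $G_{n,p}(\calc)$ has a sharp threshold $p^*=\Theta(n^{1-k})$.

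To pass to the $(d,k,t)$-model, condition $G_{n,p}(\calc)$ on no $k$-set receiving more than one constraint. The result is exactly the $(d,k,t)$-model with parameter $\lambda p/(1-p+\lambda p)$. For $p=O(n^{1-k})$ this parameter is $(1+o(1))\lambda p$, and the condition has probability at least $(1-\lambda^2p^2)^{\binom nk}$, which is bounded away from 0. So events that hold a.s.\ still do so after conditioning, and $\lambda p^*$ is a sharp threshold for the $(d,k,t)$-model.
\end{proof}

\section{Future Directions}

Theorem \ref{tcycle} and Lemma \ref{lsim} give a purely combinatorial sufficient condition for a sharp threshold, and it would be interesting to know which other families $\calc$ satisfy it. Our proof gives no explicit bound on the width of the window, because $K$ is held constant. A natural goal is to extend the polynomial bounds of \cite{gc,oa,pz} to all of the sharp thresholds in Theorems \ref{tdkt} and \ref{thomo}, beginning with 3-colourability.

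\end{document}
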